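# Sensitivities to feebly interacting particles: exact acceptances and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signal expected from feebly interacting particles (FIPs) depends on the probability that their decay products reach the detector. `SensCalc` and its successors obtain this acceptance from simulated decays, one geometry at a time. We give it in closed form for two-body decays, for any vertex, boost, daughter masses and polarization, and for any selection built from polygonal apertures, dipole kicks and energy cuts. We then bound the signal over all planar detectors. An unpolarized FIP heading perpendicularly toward an aperture of area $A$ gives a fully reconstructed decay into massless particles with probability at most $(\pi/2-1)\sqrt{A/\pi}/c\tau$. This holds for every boost, multiplicity, matrix element, aperture shape and decay volume length, and the constant is optimal. Finally, in the small-angle approximation, we prove that a disc centered on the beam maximizes the two-body yield of long-lived FIPs whose flux falls with angle.

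## I. Introduction

Explanations of neutrino masses, dark matter and the baryon asymmetry often involve light particles with very small couplings. These FIPs can be produced abundantly at accelerators and travel a long way before decaying. They are the target of beam dump experiments such as SHiP and of LHC detectors such as FASER and MATHUSLA [1].

Ovchynnikov, Tastet, Mikulenko and Bondarenko [2], building on Ref. [3], put the sensitivity estimates for these experiments on a common footing. Their code `SensCalc` integrates the FIP flux against the decay probability and the acceptance of the decay products. The last factor is tabulated by simulating decays. `EventCalc` [4] and `ALPINIST` [5] also simulate them, as do the recent SHiP studies [6–8].

Three problems remain. First, a simulated acceptance is least accurate where it is small. This is the regime of heavy or soft FIPs, where it strongly affects the result [6]. Second, the analytic estimate used in Refs. [2, 6] only compares a typical opening angle with the size of the detector, and has no error control. Third, a calculation for one geometry does not show how much better another could be. Scans and numerical optimization [9, 10] answer this only for the layouts and models they include.

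This paper obtains three results:

1. an exact formula for the two-body acceptance, which also performs two of the phase-space integrations in multi-body decays;
2. a sharp upper bound on the detection probability, for all aperture shapes and multiplicities;
3. the optimal shape and position of a beam dump aperture for two-body decays.

Sec. II presents the acceptance formula, with checks and limitations. Sec. III states the bounds and compares them with earlier work. Sec. IV gives applications, and Sec. V concludes. The proofs are in Appendices A and B.

## II. Analytic approach to calculate acceptances

### A. Method

We start from the yield of Ref. [2] for one decay channel, with the azimuthal integral written out:

$$
N_{\rm ev}={\rm Br}\sum_i N^{(i)}_{\rm prod}\int dE\,d\theta\,dz\;f^{(i)}(\theta,E)\,\frac{dP_{\rm dec}}{dz}\int\frac{d\phi}{2\pi}\,1_V(\mathbf x)\,\epsilon(\mathbf x,\mathbf U). \tag{1}
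$$

Its ingredients are as follows.

- $N^{(i)}_{\rm prod}$ and $f^{(i)}$ are the number and the angle-energy distribution of FIPs from production process $i$.
- $dP_{\rm dec}/dz$ is the exponential decay law, with decay length $l_{\rm dec}=\gamma\beta c\tau$.
- $1_V$ restricts the vertex $\mathbf x$ to the decay volume.
- $\epsilon$ is the probability that a decay at $\mathbf x$ passes the selection, for a FIP with $\mathbf U=\gamma\boldsymbol\beta$.

Our aim is to compute $\epsilon$. Consider a two-body decay with rest-frame energies $E^*_{1,2}$ and momenta $\pm k\mathbf n$, where $|\mathbf n|=1$. In the laboratory,

$$
E_{1,2}=\gamma E^*_{1,2}\pm k\,\mathbf U\cdot\mathbf n,\qquad 
\mathbf p_{1,2}=E^*_{1,2}\mathbf U\pm kB\mathbf n,\qquad 
B=1+\frac{\mathbf U\mathbf U^T}{\gamma+1}. \tag{2}
$$

Any condition $\mathbf w\cdot\mathbf p_{1,2}+w_0E_{1,2}>\kappa$ therefore selects a spherical cap $\mathbf e\cdot\mathbf n>h$, with

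$$
\mathbf e=\pm\frac{B\mathbf w+w_0\mathbf U}{|B\mathbf w+w_0\mathbf U|},\qquad 
h=\frac{\kappa-E^*_{1,2}(\mathbf w\cdot\mathbf U+w_0\gamma)}{k\,|B\mathbf w+w_0\mathbf U|}. \tag{3}
$$

If the denominator vanishes or $|h|\ge1$, the condition has a fixed outcome and needs no cap.

Cuts on a daughter's energy or total momentum have this form. So do aperture requirements, even with a magnet. Take $z$ along the normal of a detector plane at distance $L$ from the vertex. A daughter with charge $q$ and $p_z>0$ crosses it at

$$
\mathbf y=\mathbf x_\perp+\frac{L\,\mathbf p_\perp+q\boldsymbol\Lambda}{p_z}. \tag{4}
$$

Here the magnet is modeled by transverse kicks at fixed $p_z$. The vector $\boldsymbol\Lambda$ is the sum of the kicks per unit charge, each multiplied by its distance to the plane. Without a field, $\boldsymbol\Lambda=0$ and Eq. (4) is exact for a plane of any orientation. An edge condition $\boldsymbol\nu\cdot\mathbf y<d$ becomes

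$$
(d-\boldsymbol\nu\cdot\mathbf x_\perp)\,p_z-L\,\boldsymbol\nu\cdot\mathbf p_\perp>q\,\boldsymbol\nu\cdot\boldsymbol\Lambda, \tag{5}
$$

which is again a cap.

The selection is thus a weight $\chi(\mathbf n)\in[0,1]$ that depends only on which of $M$ caps $(\mathbf e_j,h_j)$ contain $\mathbf n$. This includes several tracking stations, non-convex polygons, and efficiencies binned in energy and hit position. We merge caps that have the same boundary circle.

For a parent of any finite spin, the angular distribution is a polynomial on the sphere. We write it as

$$
W(\mathbf n)=\frac1{4\pi}+\sum_{\ell\ge1}H_\ell(\mathbf n),
$$

where $H_\ell$ is a homogeneous harmonic polynomial of degree $\ell$. Then $\epsilon=\int\chi W\,d\Omega$.

Choose a unit vector $\mathbf u$ such that $-\mathbf u$ lies on none of the circles. For each circle, set

$$
r_j=\sqrt{1-h_j^2},\qquad a_j=\mathbf u\cdot\mathbf e_j,\qquad b_j=\sqrt{1-a_j^2}.
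$$

Choose a unit vector $\mathbf f_j\perp\mathbf e_j$ with $\mathbf u=a_j\mathbf e_j+b_j\mathbf f_j$, and put $\mathbf g_j=\mathbf e_j\times\mathbf f_j$. The circle is

$$
\mathbf n_j(\psi)=h_j\mathbf e_j+r_j(\mathbf f_j\cos\psi+\mathbf g_j\sin\psi),\qquad -\pi<\psi<\pi .
$$

Circle $i$ meets it, if at all, at

$$
\psi=\arg(\mathbf f_j\cdot\mathbf e_i+{\rm i}\,\mathbf g_j\cdot\mathbf e_i)\pm\arccos\frac{h_i-h_j\,\mathbf e_i\cdot\mathbf e_j}{r_j|\mathbf e_i\times\mathbf e_j|}\pmod{2\pi}.
$$

These points divide $(-\pi,\pi)$ into arcs $(\psi_-,\psi_+)$. On each arc, let $J$ be the value of $\chi$ just inside cap $j$ minus its value just outside.

**Result 1.** *The acceptance is*

$$
\boxed{\;\epsilon=\chi(-\mathbf u)+\sum_{j=1}^M\ \sum_{\text{arcs of }j}J\,\big[F_j(\psi_+)-F_j(\psi_-)\big]\;} \tag{6}
$$

*where*

$$
\begin{aligned}
F_j(\psi)={}&\frac1{4\pi}\left[2\arctan\frac{(a_j+h_j)\tan(\psi/2)}{1+a_jh_j+b_jr_j}-h_j\psi\right]\\
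&+\sum_{\ell\ge1}\frac1{\ell(\ell+1)}\int_0^\psi\big[\mathbf e_j\cdot\nabla H_\ell-\ell h_jH_\ell\big]\big(\mathbf n_j(\psi')\big)\,d\psi' .
\end{aligned} \tag{7}
$$

*The values at $\psi=\pm\pi$ are one-sided limits.*

The last integrand is a trigonometric polynomial, so $F_j$ is elementary. For an unpolarized parent only the first line is present.

The sum has at most $M(2M-1)$ terms, however small $\epsilon$ is. One rectangular plane, the conditions $p_z>0$ and two energy cuts give $M=12$, hence at most 276 terms. By comparison, $K$ simulated decays give a relative error $\sqrt{(1-\epsilon)/(K\epsilon)}$ for a pass/fail selection. A 1% result at $\epsilon=0.01$ then needs about $10^6$ decays at that point.

For a multi-body decay, fix all momenta except those of one pair, and apply Eq. (6) in the rest frame of that pair. This is exact whenever the squared matrix element is polynomial in $\mathbf n$. For a heavy neutral lepton decaying to $l^+l^-\nu$ through the four-fermion interaction, its degree is at most two. The five-dimensional integral over the cuts then becomes a three-dimensional integral of Eq. (6), with lepton masses and the magnet included.

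### B. Validation and limitations

Two isotropic cases can be checked at once. For one cap, Eq. (6) gives

$$
\chi(-\mathbf u)+\tfrac12\big[{\rm sgn}(a+h)-h\big]=\tfrac12(1-h)
$$

for either sign of $a+h$. For an octant with $\mathbf u=(1,1,1)/\sqrt3$, each of the three arcs contributes

$$
\frac1\pi\arctan\frac{\tan(\pi/8)}{\sqrt3+\sqrt2}=\frac1{24},
$$

for a total of $1/8$. A further check appears in Sec. IV A.

The acceptance is also stable under changes of the caps. For fixed $W$ and a fixed selection rule,

$$
|\epsilon-\epsilon'|\le \max W\,\sum_j\Big[2\pi|h_j-h_j'|+4\,\angle(\mathbf e_j,\mathbf e_j')\Big]. \tag{8}
$$

Together with Eq. (3), this bounds the change of $\epsilon$ between neighboring points of a table.

The method has the following limitations.

- Curved apertures are not exact, although inscribed and circumscribed polygons bracket their geometric acceptance.
- Cuts on transverse momentum, impact parameter or cluster separation are generally not caps. Omitting them gives an upper bound.
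- The magnet is treated in the kick approximation.
- The outer integrals in Eq. (1), and the remaining integrals of multi-body decays, generally still need numerical evaluation.

We report no implementation or simulation. All numbers below are evaluations of the displayed formulas.

## III. Bounds on the event yield

### A. Description

We now allow the detector to vary. Suppose that the required daughters must travel in straight lines from the vertex to a measurable aperture $D$ of area $A$ in a fixed plane. If there is a magnet, we take $D$ upstream of it. Any further requirement can only lower the yield.

Consider one FIP, which may have been produced anywhere, including in a cascade. We use the following notation.

- Its line of flight meets the plane at an angle $\alpha<\pi/2$ to the normal.
- It enters the decay volume after a distance $l_{\min}$ and has a path of length $l_{\rm fid}$ inside it, upstream of the plane.
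- $\sigma$ is the remaining distance to the plane along the line of flight, divided by $\gamma\beta$. It is therefore a proper length.

Define

$$
\Delta\sigma=\frac{l_{\rm fid}}{\gamma\beta},\qquad R=\sqrt{\frac{A\cos\alpha}{\pi}},\qquad \delta=\frac{\tan\alpha}{\gamma\beta},\qquad \lambda=\int_{\text{decay volume}}\epsilon\,d\sigma .
$$

The accepted proper length $\lambda$ controls the detection probability $P$ in the given channel:

$$
P\le e^{-l_{\min}/l_{\rm dec}}\big(1-e^{-\lambda/c\tau}\big)\le\frac{\lambda}{c\tau}, \tag{9}
$$

and $P\,c\tau\to\lambda$ at long lifetimes. Setting $\epsilon=1$ gives the familiar $\lambda=\Delta\sigma$, which grows without limit as the decay volume is lengthened.

Let daughter $j$ have rest-frame speed $v_j$ and polar angle $\theta_j$ relative to the flight direction. Put

$$
Q_j=\frac{1/v_j+\cos\theta_j/\beta}{\sin\theta_j},\qquad Q=\Big(\min_jQ_j\Big)_+ , \tag{10}
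$$

where the minimum runs over the required daughters and $x_+=\max(x,0)$. Angle brackets denote averages over decays.

**Result 2.** *(a) If the decay distribution is invariant under rotations about the flight direction, then for every aperture*

$$
\lambda\le\big\langle\min(\Delta\sigma,RQ)\big\rangle+\tfrac12R\delta . \tag{11}
$$

*For $\alpha=0$, equality holds for a disc centered on the line of flight, with the decay volume ending at the disc and no other cuts.*

*(b) Suppose that the FIP is unpolarized, that all daughters are massless, and that all are required. Then, for any multiplicity and matrix element,*

$$
\boxed{\;\lambda\le R\,G\!\left(\frac{\Delta\sigma}{R}\right)+\tfrac12R\delta,\qquad 
G(x)=\begin{cases}2\arctan x-x,&x\le1,\\[2pt] \pi/2-1,&x\ge1.\end{cases}\;} \tag{12}
$$

*For $\alpha=0$ and every value of $\Delta\sigma/R$, two-body decays approach equality as $\beta\to1$.*

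At normal incidence, Eqs. (9) and (12) give the bound quoted in the abstract. The boost drops out because a faster FIP has more collimated daughters but a proportionally smaller decay probability per unit length.

Massive daughters are covered by part (a). For an unpolarized FIP we also obtain these explicit bounds:

| Requirement | Bound |
|---|---|
| Both daughters of a two-body decay, with equal speeds $v$ | $\lambda\le R\left(\frac{\pi}{2v}-1+\frac\delta2\right)$ |
| Any set of daughters, the fastest having speed $v$ | $\lambda\le\frac R2\left\langle\frac\pi v+\frac1{\gamma\beta}+\delta\right\rangle$ |
| At least two of the visible daughters | $\lambda\le\frac R4\left\langle\sum_j\left(\frac\pi{v_j}+\frac1{\gamma\beta}+\delta\right)\right\rangle$ |

The first is sharp for $\alpha=0$ and $\beta\to1$. We do not claim that the other two are. If a photon is among the required particles, the second applies with $v=1$ and is independent of hadronization.

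Result 2 concerns one trajectory. To optimize the total yield we must include the flux. For this we use the small-angle approximation: every FIP keeps its actual impact point $\mathbf y_0$, but is treated as arriving along the normal after a common distance $Z$. Let $\Phi(\mathbf y_0,E)$ be the number of FIPs per unit area and energy that would cross the plane if they were stable.

**Result 3.** *Consider a two-body decay in which both daughters are required, with any cuts on their energies. Let its angular distribution be axially symmetric and independent of $\mathbf y_0$. Assume that:*

- *at each energy, $\Phi$ is a non-increasing function of the distance from the beam axis;*
- *the decay volume may occupy any part of the slab of thickness $l_{\rm fid}$ immediately upstream of the plane;*
- *$l_{\rm fid}\le l_{\rm dec}$ at all contributing energies.*

*Then, in the small-angle approximation, the disc centered on the beam maximizes $N_{\rm ev}$ among all apertures of area $A$.*

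The competitors include off-axis detectors, rings and arrays of separate modules. The same disc is optimal for all FIP masses and spectra that satisfy the assumptions. The last assumption holds automatically in the long-lifetime limit.

### B. Comparison with earlier work

For the selections of Sec. II A, Result 1 gives exactly the quantity that Refs. [2, 4, 5, 7] estimate by sampling. Those codes remain more general in their cuts and final states.

Reducing an integral over spherical caps to boundary arcs is an established technique. Connolly used it for molecular surfaces [11], and Hamilton and Tegmark for galaxy survey masks, including their spherical harmonics [12]. Our contribution is the reduction of the FIP selection, with masses and magnet, to that problem. An exact two-photon efficiency has also been derived for a source at rest in a cylindrical PET scanner [13].

The closest work to Results 2 and 3 is Ref. [9]. Its authors observed that the product of decay length and acceptance saturates, and their scans of rectangular detectors favored the on-axis position. Result 2 determines the largest possible saturation value. Result 3 proves on-axis optimality against all shapes, under its stated assumptions.

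Ref. [8] notes the geometric advantage of two-body over multi-hadron decays. Appendix B proves this for massless daughters and a centered circular aperture, with any matrix element.

## IV. Case studies

### A. Two detector layouts

Consider first a horizontal detector above the decay volume, like the MATHUSLA setup of Ref. [2]. Take an isotropic decay into two particles of equal mass and rest-frame speed $v$. Both must move upward. With $z$ vertical, $|B\hat{\mathbf z}|^2=1+U_z^2$, so Eq. (3) gives two opposite caps. For $U_z>0$,

$$
\epsilon\le\min\left(1,\frac{U_z}{v\sqrt{1+U_z^2}}\right), \tag{13}
$$

with equality for an infinite plane. For light daughters and $U_z=1$, no such detector can exceed $1/\sqrt2$. This quantifies the objection raised in Ref. [2] to assuming unit acceptance.

Next consider a SHiP-like rectangle with sides $d_x=4$ m and $d_y=6$ m. Let a FIP on its axis decay isotropically into two photons at distance $L$, and take $\beta\to1$. Put $X=\gamma d_x/2L$ and $Y=\gamma d_y/2L$. The first photon is accepted when

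$$
X(1+n_z)\pm n_x>0,\qquad Y(1+n_z)\pm n_y>0 .
$$

Choose $\mathbf u=\hat{\mathbf z}$, so that $a_j+h_j=0$. The point $-\mathbf u$ lies on the circles but on no contributing arc, so Eq. (6) holds by continuity and the arctangent in Eq. (7) drops out. The two $x$ edges have $h=-X/\sqrt{1+X^2}$ and $\psi_+-\psi_-=4\arctan(Y/\sqrt{1+X^2})$. The $y$ edges follow by exchanging $X$ and $Y$.

For $X,Y\ge1$, the photon emitted forward in the rest frame always hits. The pair acceptance is then twice the single-photon acceptance minus one:

$$
\epsilon=\frac4\pi\left[\frac{X}{\sqrt{1+X^2}}\arctan\frac{Y}{\sqrt{1+X^2}}+\frac{Y}{\sqrt{1+Y^2}}\arctan\frac{X}{\sqrt{1+Y^2}}\right]-1 . \tag{14}
$$

As an independent check, one photon lands within radius $\varrho L/\gamma$ with probability $\varrho^2/(1+\varrho^2)$. Setting $\varrho=\min(X/|\cos\varphi|,\,Y/|\sin\varphi|)$ and averaging over $\varphi$ reproduces Eq. (14).

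At $L=50$ m, Eq. (14) gives $0.27$, $0.74$ and $0.93$ for $\gamma=25$, $50$ and $100$. The opening-angle estimate of Ref. [2], applied to the narrow side, switches from zero to one at $\gamma=25$.

### B. ALPs coupled to photons

The decay $a\to\gamma\gamma$ of an axion-like particle (ALP) satisfies the assumptions of Result 2(b). For $A=24\ {\rm m}^2$ and normal incidence, $R=2.76$ m, and hence $\lambda\le1.58$ m. For $l_{\rm fid}=50$ m, the acceptance averaged along the path obeys the following bounds, whatever the aperture shape.

| $\gamma\beta$ | 5 | 10 | 20 | 50 |
|---|---|---|---|---|
| Upper bound on $\lambda/\Delta\sigma$ | 0.16 | 0.32 | 0.63 | 0.92 |

A tilt $\alpha\le0.05$ adds less than $0.002$ to each entry.

The bound also limits the reach in the coupling $g$. Write $N_{\rm prod}=N_0g^2$ and $c\tau=l_0/g^2$. If $\delta\le\delta_{\max}$ for all contributing ALPs, obtaining 2.3 events requires

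$$
g^4\ge\frac{2.3\,l_0}{N_0\,(\pi/2-1+\delta_{\max}/2)\sqrt{A/\pi}} . \tag{15}
$$

At fixed $N_0$ and $\delta_{\max}$, this floor falls only as $A^{-1/8}$. It does not depend on the length of the decay volume.

Finally, one regime allows the whole yield to be evaluated. Let $D$ be convex, let the decay volume end at $D$ and contain all accepted vertices within the slab, and let $\Delta\sigma\ge\frac12\,{\rm diam}\,D$. Let the energy-integrated flux be a constant $\Phi_0$ across $D$. With geometric cuts only, small angles, $\beta\to1$ and long lifetimes,

$$
N_{\rm ev}=\frac{\Phi_0\,I(D)}{16\,c\tau},\qquad I(D)=\int_D\!\int_D\frac{d^2y_1\,d^2y_2}{|\mathbf y_1-\mathbf y_2|}. \tag{16}
$$

The energy spectrum has disappeared. For a disc, $I=16\pi R^3/3$. For a rectangle,

$$
I=2d_x^2d_y\,{\rm arsinh}\frac{d_y}{d_x}+2d_xd_y^2\,{\rm arsinh}\frac{d_x}{d_y}+\frac23\Big[d_x^3+d_y^3-(d_x^2+d_y^2)^{3/2}\Big].
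$$

For the $4\times6\ {\rm m}^2$ aperture with $l_{\rm fid}=50$ m, the length condition holds for $\gamma\beta\le13.8$. Its value is $I=346.1\ {\rm m}^3$, against $353.8\ {\rm m}^3$ for the disc of equal area. By Result 3, in this regime and for a flat flux, no change of shape can increase the yield by more than 2.3%.

## V. Conclusion

The two-body acceptance in the `SensCalc` yield formula can be computed without simulating decays. Polygonal apertures, dipole kicks and energy cuts are all caps in the rest frame, and the acceptance is the finite sum (6). The same formula removes two integrations from multi-body decays with polynomial matrix elements.

We have also bounded what any planar aperture can achieve. Its area limits the proper length over which decays can be detected, and Eq. (12) gives the optimal limit for fully reconstructed massless final states. For two-body decays, the centered disc is optimal under the assumptions of Result 3.

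Two questions remain open: the best matrix-element-independent constant for massive multi-body states, and the optimal aperture when there is a gap between the decay volume and the plane. Result 2 remains a valid upper bound in the presence of such a gap.

## Appendix A: Derivation of the acceptance formula

The circles divide the sphere into finitely many cells, each bounded by circular arcs, on which $\chi$ is constant. We integrate $W$ over each cell.

**Isotropic term.** In polar coordinates $(\vartheta,\varphi)$ about $\mathbf u$, define

$$
\omega=(1-\cos\vartheta)\,d\varphi=\frac{\mathbf u\cdot(\mathbf n\times d\mathbf n)}{1+\mathbf u\cdot\mathbf n}.
$$

This form is smooth except at $-\mathbf u$, and $d\omega=d\Omega$. Apply Stokes' theorem to a cell $C$, removing a small disc around $-\mathbf u$ if $C$ contains that point. As the disc shrinks, its boundary contributes $4\pi$. Hence

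$$
|C|=\oint_{\partial C}\omega+4\pi\,1_C(-\mathbf u). \tag{A1}
$$

On circle $j$, dropping the index,

$$
\mathbf u\cdot(\mathbf n\times\mathbf n')=ar^2-bhr\cos\psi,\qquad \mathbf u\cdot\mathbf n=ah+br\cos\psi .
$$

Using $r^2+h^2=1$, we find

$$
\omega=\left[\frac{a+h}{1+ah+br\cos\psi}-h\right]d\psi .
$$

Since $(1+ah)^2-b^2r^2=(a+h)^2$, the substitution $\tan(\psi/2)$ gives the bracket in the first line of Eq. (7) as a primitive. The choice of $\mathbf u$ ensures $a+h\ne0$.

**Anisotropic terms.** On the sphere, $\Delta H_\ell=-\ell(\ell+1)H_\ell$. The divergence theorem gives

$$
\int_CH_\ell\,d\Omega=-\frac1{\ell(\ell+1)}\oint_{\partial C}\partial_{\rm out}H_\ell\,ds .
$$

For the cell on the inner side of a cap, the outward unit normal tangent to the sphere is $-(\mathbf e-h\mathbf n)/r$, and $ds=r\,d\psi$. Homogeneity gives $\mathbf n\cdot\nabla H_\ell=\ell H_\ell$. The arc therefore contributes the increment of the second line of Eq. (7).

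**Sum over cells.** Increasing $\psi$ keeps the cap on the left. Each arc thus enters with a plus sign for the adjacent cell inside the cap, and with a minus sign for the one outside. Multiplying by $\chi$ and summing produces the factor $J$. The last term in Eq. (A1) produces $\chi(-\mathbf u)$. This proves Eq. (6). Each circle has at most $2(M-1)$ intersection points, which gives the stated number of terms.

**Stability.** The weight can change only where membership in some cap changes. Shifting $h$ sweeps an area $2\pi|\Delta h|$. Rotating $\mathbf e$ at unit angular speed moves the circle with normal velocity $\cos(\psi-\psi_0)$ for some $\psi_0$. It therefore sweeps area at the rate $r\oint|\cos\psi|\,d\psi\le4$. Summing over caps gives Eq. (8).

## Appendix B: Derivation of the bounds

### 1. One trajectory

The decay density in proper length is decreasing, and $0\le\epsilon\le1$. At fixed $\lambda$, the probability is therefore largest if $\epsilon=1$ on the first proper length $\lambda$ after the entrance. This proves Eq. (9).

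Place the origin at the impact point and the third axis along the flight direction. Take the plane's normal to be $\mathbf N=(-\sin\alpha,0,\cos\alpha)$. The vertex is $(0,0,-\gamma\beta\sigma)$, and daughter $j$ has momentum

$$
\mathbf p_j=E_j^*\big(v_j\sin\theta_j\cos\varphi_j,\ v_j\sin\theta_j\sin\varphi_j,\ \gamma(\beta+v_j\cos\theta_j)\big).
$$

It follows that

$$
\mathbf N\cdot\mathbf p_j=\gamma\beta\cos\alpha\;E^*_jv_j\sin\theta_j\;q_j,\qquad q_j=Q_j-\delta\cos\varphi_j .
$$

The daughter reaches the plane only if $q_j>0$. The first two coordinates of its crossing point are then

$$
\frac{\sigma}{q_j}\,(\cos\varphi_j,\sin\varphi_j). \tag{B1}
$$

Project $D$ onto these two coordinates. Its image has area $\pi R^2$. Let $\rho(\varphi)$ be the total length of the image along the ray of azimuth $\varphi$. A subset of the half-line with length $\rho$ has $\int\varrho\,d\varrho\ge\rho^2/2$. Writing a bar for the azimuthal average, we obtain

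$$
\overline{\rho^2}\le R^2,\qquad \overline\rho\le R . \tag{B2}
$$

By Eq. (B1), the values of $\sigma$ for which daughter $j$ hits $D$ have total length $\rho(\varphi_j)(q_j)_+$.

For each decay, choose the required daughter with the smallest $Q_j$, and call its azimuth $\varphi$. The choice involves only speeds and polar angles. By axial symmetry, $\varphi$ is uniform and independent of $Q$. The accepted length for this decay is at most

$$
\min\big(\Delta\sigma,\rho(\varphi)Q\big)+\delta\,\rho(\varphi)(-\cos\varphi)_+ .
$$

The first term is increasing and concave in $\rho$. By Jensen's inequality and Eq. (B2), its azimuthal average is at most $\min(\Delta\sigma,RQ)$. The average of $(-\cos\varphi)_+^2$ is $1/4$, so Cauchy–Schwarz bounds the average of the second term by $R\delta/2$. This proves Eq. (11).

For a centered disc and $\alpha=0$, all required daughters hit precisely when $\sigma<RQ$. This gives the equality case.

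### 2. Arbitrary multiplicity

Fix the rest-frame momenta $\mathbf k_j$, with $\sum_j\mathbf k_j=0$. For an unpolarized parent, the backward direction $\mathbf m$ is uniformly distributed relative to this configuration. Let $\vartheta$ be the smallest angle between $\mathbf m$ and a daughter. Momentum conservation implies $\vartheta\le\pi/2$. We claim that

$$
\Pr(\vartheta>x)\le\cos x,\qquad 0\le x\le\pi/2 . \tag{B3}
$$

We compare Voronoi cells with hemispheres, a type of argument familiar in spherical convexity (cf. Ref. [14]). Partition the sphere according to the nearest daughter direction. Each cell is the intersection of the sphere with a convex cone, contains its daughter's direction, and lies in the hemisphere around it. In polar coordinates about that direction, it therefore has the form $\vartheta\le\Theta(\varphi)$ with $\Theta\le\pi/2$.

The part of the cell with $\vartheta>x$ has area

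$$
\int(\cos x-\cos\Theta)_+\,d\varphi\le\cos x\int(1-\cos\Theta)\,d\varphi .
$$

The last integral is the area of the cell. Summing over cells proves Eq. (B3). Equality holds for two back-to-back daughters.

For massless daughters, the one nearest to $\mathbf m$ gives

$$
Q\le\frac{(1-\cos\vartheta/\beta)_+}{\sin\vartheta}\le\tan\frac\vartheta2 .
$$

Thus $\Pr(Q>y)\le(1-y^2)_+/(1+y^2)$, and

$$
\langle\min(x,Q)\rangle=\int_0^x\Pr(Q>y)\,dy\le\int_0^{\min(x,1)}\frac{1-y^2}{1+y^2}\,dy=G(x).
$$

For two-body decays, every inequality becomes an equality as $\beta\to1$. Together with Eq. (11), this proves Result 2(b).

For massless daughters and a centered disc at any $\beta$, acceptance means that no daughter lies in a fixed backward cap. Eq. (B3) therefore also shows that two-body decays have the largest acceptance for that aperture.

### 3. Massive daughters

For two daughters of equal speed, $Q\le(1/v-|\cos\theta|)/\sin\theta$, with equality as $\beta\to1$. The isotropic average is $\pi/(2v)-1$, which gives the first row of the table in Sec. III A.

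For any single daughter, $\langle Q_j\rangle=\pi/(2v_j)$ at fixed speed. The negative part of $Q_j$ vanishes unless $-\cos\theta_j>\beta$, and is at most $|\cos\theta_j|/(\beta\sin\theta_j)$. Its average is thus at most $1/(2\gamma\beta)$, so

$$
\langle(Q_j)_+\rangle\le\frac{\pi}{2v_j}+\frac1{2\gamma\beta}.
$$

The mean length over which this daughter hits $D$ is at most $R\langle(Q_j)_+\rangle+R\delta/2$, by the argument leading to Eq. (11). Choosing the fastest required daughter gives the second row. The indicator of at least two hits is at most half the number of hits, which gives the third.

### 4. The optimal aperture

Fix the FIP energy and the rest-frame polar angle. This fixes $Q_1$, $Q_2$ and the outcome of the energy cuts. There is no contribution unless $Q_1,Q_2>0$.

Enlarging the decay volume to the full slab cannot reduce the yield. Put $\boldsymbol\zeta=\sigma(\cos\varphi,\sin\varphi)$, so that $d\sigma\,d\varphi=d^2\zeta/|\boldsymbol\zeta|$. By Eq. (B1), the contribution to the yield, apart from the branching ratio and the angular weight, is

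$$
\frac{e^{-Z/l_{\rm dec}}}{2\pi c\tau}\int d^2y_0\,d^2\zeta\;\Phi(\mathbf y_0,E)\,K(\boldsymbol\zeta)\,
1_D\!\Big(\mathbf y_0+\frac{\boldsymbol\zeta}{Q_1}\Big)\,1_D\!\Big(\mathbf y_0-\frac{\boldsymbol\zeta}{Q_2}\Big). \tag{B4}
$$

Here $K(\boldsymbol\zeta)=e^{|\boldsymbol\zeta|/c\tau}/|\boldsymbol\zeta|$ for $|\boldsymbol\zeta|<\Delta\sigma$, and zero otherwise. It is radially non-increasing because $\Delta\sigma\le c\tau$.

We use the Brascamp–Lieb–Luttinger inequality [15]. For nonnegative measurable functions $f_i$ on $\mathbb R^d$ whose positive level sets have finite measure, and real coefficients $c_{ik}$, it states that

$$
\int\prod_if_i\Big(\sum_kc_{ik}\mathbf x_k\Big)\prod_kd^dx_k\le\int\prod_if_i^*\Big(\sum_kc_{ik}\mathbf x_k\Big)\prod_kd^dx_k ,
$$

where $f_i^*$ is the symmetric decreasing rearrangement of $f_i$.

In Eq. (B4), $\Phi^*=\Phi$ and $K^*=K$, while $1_D^*$ is the indicator of the centered disc of area $A$. Replacing $D$ by that disc cannot decrease Eq. (B4). Integrating over energy and polar angle proves Result 3.

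To obtain Eq. (16), take massless daughters with $\beta\to1$. Then $1/Q_1+1/Q_2=2/\sin\theta$. Changing variables to the two hit positions gives

$$
\frac{d^2y_0\,d^2\zeta}{|\boldsymbol\zeta|}=\frac{\sin\theta}{2}\,\frac{d^2y_1\,d^2y_2}{|\mathbf y_1-\mathbf y_2|},\qquad |\boldsymbol\zeta|=\frac{\sin\theta}2\,|\mathbf y_1-\mathbf y_2| .
$$

The cutoff in $K$ is inactive when $\Delta\sigma\ge\frac12\,{\rm diam}\,D$. The impact point lies between the two hits, and hence inside the convex aperture. Dropping the exponentials and using $\langle\sin\theta\rangle=\pi/4$ gives Eq. (16).
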